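\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\widehat{W}}

\begin{document}

\title{Classical stability of higher-derivative $q$-theory\\
with a variable chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that gravity can protect higher-derivative $q$-theory from the
Ostrogradsky instability even when charged membranes allow the Ostrogradsky
momentum to vary. We obtain a necessary and sufficient condition for positivity
of the total energy, for arbitrary $G(q)$ and without symmetry or smallness
assumptions. For a large class of models, the condition holds precisely when the
membrane tension reaches a finite critical value, whose small-charge limit we
determine.
\end{abstract}

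\section{Introduction}
\label{sec:introduction}

Among the proposals for explaining the smallness of the cosmological
constant~\cite{Weinberg}, $q$-theory~\cite{KV-static,KV-dynamic} treats the
vacuum as a self-sustained medium with a thermodynamic variable $q$. The
gravitating vacuum energy density is then $\epsilon(q)-\mu q$, where $\mu$ is a
chemical potential. If $q$ is the field strength of a three-form gauge field, a
kinetic term for $q$~\cite{KV-ball} brings in higher derivatives, and the
Hamiltonian is linear in the Ostrogradsky momentum $-\mu$.

Klinkhamer and Mistele~\cite{KM} showed that this linear term is harmless because
the field equations make $\mu$ constant; see also Nitta and Yokokura~\cite{NY}.
Two questions remain. First, gravity is included in Ref.~\cite{KM} only briefly,
for a constant gravitational coupling, and no bound on the total gravitational
energy is derived. Second, the argument fails as soon as $\mu$ can change,
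although relaxation to the Minkowski vacuum requires such a
change~\cite{KV-cancel}. The standard sources which change $\mu$ are membranes of
charge $e$ and tension $T$~\cite{BT}.

The aim of this paper is to answer both questions. In flat spacetime, the
Ostrogradsky instability returns for every finite tension. With gravity, we find
an exact criterion: the energy is either nonnegative or unbounded from below,
according to whether or not a certain family of superpotentials exists. Suppose
that the Minkowski vacuum $q=q_0$ is strictly stable without membranes, and that
$\epsilon(q)$ is at least quartic or the gravitational coupling $G(q)$ is bounded
away from zero. We then prove that the theory is stable if and only if
$T\geq T_c$, where
\begin{equation}
\label{eq:main}
0<T_c<\infty\,,\qquad
\lim_{e\to0}\frac{T_c^2}{e}=\frac{|q_0|}{6\pi G(q_0)}\,.
\end{equation}
In spherical symmetry, we also derive time-independent pointwise bounds on $\mu$
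and $q$.

The closest earlier studies of membranes concern nonpropagating four-forms and
use Coleman--De~Luccia instantons~\cite{CDL,BT,LPP}. In particular, Kaloper and
Sandora~\cite{KS} pointed out the instabilities of a four-form with a wrong-sign
quadratic term. Our positivity proof uses Witten's spinor method~\cite{Witten} in
the form given by Boucher and Townsend~\cite{Boucher,Townsend}. Brane sources were
included in this method for supersymmetric vacua in Ref.~\cite{GMT}, and nonsmooth
data obeying the dominant energy condition were treated in Ref.~\cite{KKL}. For
smooth scalar fields, Engelhardt and Nally~\cite{EN} recently derived the
spherical anti-de~Sitter Penrose inequality from a superpotential inequality. Our
converse statement builds on the large-radius scaling argument of Hertog, Horowitz,
and Maeda~\cite{HHM}.

\section{Theory}
\label{sec:theory}

Let $A$ be a three-form gauge field and define $q$ by $dA=q\,\mathrm{vol}_g$. We
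add membranes with world-volume $\mathcal{M}$ to the action of
Refs.~\cite{KV-ball,KM},
\begin{equation}
\label{eq:action}
S=\int d^4x\,\sqrt{-g}\left(\frac{R}{16\pi G(q)}
-\frac12\,C(q)\,\nabla_\alpha q\,\nabla^\alpha q-\epsilon(q)\right)
-T\int_{\mathcal M}\mathrm{vol}+e\int_{\mathcal M}A\,,
\end{equation}
with $e>0$ and $T>0$. The signature is $(-+++)$, and spheres have positive
curvature. As in Ref.~\cite{KM}, the smooth functions $G$ and $C$ are even and
positive, and $\epsilon$ is a nonconstant even polynomial with a positive leading
coefficient. Its degree in $q$ is denoted by $d$. The support of $A$ is not
restricted.

No gauge fixing is needed. Treat $q$ as an independent field and add the term
$\int\mu\,(q\,\mathrm{vol}_g-dA)$, with a Lagrange multiplier $\mu$. Variation of
$q$ gives $\mu=-(-g)^{-1/2}\,\delta S/\delta q$, which is the quantity $\mu$ of
Ref.~\cite{KM}. Variation of $A$ shows that $\mu$ is constant away from the
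membranes and jumps by $\pm e$ across each of them. Hence, $\mu$ takes the values
\begin{equation}
\mu_n=\mu_0+n\,e\,,\qquad n\in\mathbb{Z}\,.
\end{equation}
The terms containing $A$ now cancel, up to a boundary term at infinity. The
remaining equations are those of a scalar $q$ with potential
$\epsilon(q)-\mu_n q$, where the integer $n$ changes at the membranes. At spatial
infinity, we take $n=0$ and let $q$ approach a Minkowski equilibrium $q_0$,
\begin{equation}
\epsilon(q_0)=\mu_0\,q_0\,,\qquad \frac{d\epsilon}{dq}(q_0)=\mu_0\,.
\end{equation}

We use units with $8\pi G(q_0)=1$ and set $f(q)\equiv G(q_0)/G(q)$. All geometric
quantities will refer to the Einstein-frame metric $f\,g_{\alpha\beta}$. In this
frame, we have general relativity with a canonical scalar $\phi$, a potential
$V_n$, and a tension $\sigma$,
\begin{equation}
\label{eq:einstein-frame}
\frac{d\phi}{dq}=\sqrt{\frac{C}{f}+\frac32\left(\frac{d\ln f}{dq}\right)^{2}}\,,
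\qquad
V_n=\frac{\epsilon-\mu_n\,q}{f^2}\,,
\qquad
\sigma=\frac{T}{f^{3/2}}\,.
\end{equation}
We choose $\phi(q_0)=0$, so that $V_0=O(\phi^2)$, and use $q$ and $\phi$
interchangeably as arguments. Note that $|d\ln f/d\phi|<1$.

\section{Ostrogradsky instability}
\label{sec:ostrogradsky}

Let us first switch off gravity. For membranes momentarily at rest, the
Hamiltonian is that of Ref.~\cite{KM} with a surface term added,
\begin{equation}
H=\int d^3x\left(\frac12\,C\,(\partial_0q)^2+\frac12\,C\,(\partial_aq)^2
+\epsilon(q)-\mu\,q\right)+T\times\text{area}\,.
\end{equation}
Fix a length $L$ and a profile $q(r)$ which equals a constant $q_1>0$ for
$r\leq2L$ and equals $q_0$ for $r\geq3L$. Now insert $n$ concentric membranes with
radii between $L$ and $2L$, each of which raises $\mu$ in its interior. The energy
$H_n$ of this configuration obeys
\begin{equation}
H_n\leq H_0+n\left(16\pi L^2\,T-\frac{4\pi}{3}\,L^3\,e\,q_1\right).
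\end{equation}
For $q_1>12\,T/(eL)$, it tends to $-\infty$ as $n\to\infty$. The energy is thus
unbounded from below for every tension and in an arbitrarily small volume. The
cause is the linear dependence of $H$ on the momentum $-\mu$, so this is the
Ostrogradsky instability.

With gravity, the potentials $V_n$ still have no common lower bound, and the
dominant energy condition is violated by an arbitrarily large amount. The new
ingredient is that the membranes curve space.

\section{Classical stability with gravity}
\label{sec:stability}

As in Ref.~\cite{KM}, stability will mean that the conserved energy is bounded from
below. With gravity, this energy is the Arnowitt--Deser--Misner (ADM) energy.

\subsection{Initial data and stability criterion}
\label{subsec:criterion}

Let $\Sigma$ be a connected orientable three-manifold without boundary, compact
apart from one asymptotically flat end. The membranes occupy a finite union
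$\Gamma\subset\Sigma$ of disjoint, closed, two-sided surfaces. The integer $n$
vanishes in the end and jumps by $\pm1$ across each surface. The metric $h$, the
extrinsic curvature $K$, the scalar $\phi$, and its normal time derivative $p$ are
smooth up to $\Gamma$ from either side, while $\phi$ and the metric induced on
$\Gamma$ are continuous. We assume the usual falloff, $h_{ab}-\delta_{ab}=O_2(r^{-\tau})$ and
$K,\phi,p=O_1(r^{-1-\tau})$ with $\tau>1/2$. The ADM energy $E$ and momentum
$\mathbf P$ are then the same in both conformal frames.

With $D$ the covariant derivative of $h$, the constraints away from $\Gamma$ read
\begin{subequations}
\label{eq:constraints}
\begin{align}
\rho&\equiv\tfrac12\left(R_h+(\tr K)^2-|K|^2\right)
=\tfrac12\,p^2+\tfrac12\,|D\phi|^2+V_n\,,\\
J_a&\equiv D^b\left(K_{ab}-h_{ab}\tr K\right)=\pm\,p\,D_a\phi\,,
\end{align}
\end{subequations}
where the sign depends on the convention for $K$ and plays no role. Let $\nu$ be a
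unit normal of $\Gamma$, let $\theta$ be the corresponding mean curvature, and let
$[\,\cdot\,]$ denote the jump in the direction of $\nu$. The Israel
conditions~\cite{Israel} give
\begin{equation}
\label{eq:junction}
[\theta]=-\sigma\cosh\beta\,,\qquad
[\tr_\Gamma K]=-\sigma\sinh\beta\,,\qquad
[K(\nu,\cdot)|_{\Gamma}]=0\,,
\end{equation}
where the function $\beta$ is the rapidity of the membrane. By ``initial data'' we
mean any configuration with these properties.

Two definitions are needed. A \emph{superpotential} is a family of real, locally
Lipschitz functions $W_n(\phi)$, $n\in\mathbb Z$, with $W_0(0)=0$ and
\begin{subequations}
\label{eq:super}
\begin{align}
\label{eq:super-bulk}
2\,(W_n')^2&\leq V_n+3\,W_n^2\quad\text{almost everywhere}\,,\\
\label{eq:super-jump}
|W_{n+1}-W_n|&\leq\sigma/2\,.
\end{align}
\end{subequations}
A \emph{path} starts at $(\phi,n)=(0,0)$ with an arbitrary weight $w>0$ and consists
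of finitely many moves of two types. In a \emph{jump}, $\phi$ is fixed, $n$ changes
by $\pm1$, and $w$ increases by $\sigma(\phi)/2$. In a \emph{slide}, $n$ is fixed,
$\phi$ moves monotonically through a compact interval, and $w$ is a smooth function
of the distance $\ell$ covered by $\phi$, with
\begin{equation}
\label{eq:slide}
w_\ell\equiv dw/d\ell>0\,,\qquad 2\,w_\ell^2\geq V_n+3\,w^2\,.
\end{equation}
We call it a \emph{decay path} if $V_n+3w^2<0$ at its endpoint.

The stability criterion is the equivalence of the following statements:
\begin{itemize}
\item[(i)] \emph{$E$ is bounded from below on the set of all initial data.}
\item[(ii)] \emph{There is no decay path.}
\item[(iii)] \emph{There is a superpotential.}
\item[(iv)] \emph{All initial data have $E\geq|\mathbf P|$, and $E=0$ requires that
there be no membranes and that $q=q_0$ and $p=0$ everywhere.}
\end{itemize}
The criterion and its proof also apply to the membrane-free theory of
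Ref.~\cite{KM}, if one keeps only $n=0$ and omits the jumps. As (iv) trivially
implies (i), three implications remain to be shown.

\subsection{Positive energy from a superpotential}
\label{subsec:positive}

We first show that (iii) implies (iv). Write $W$ for the function $W_{n}(\phi)$ on
$\Sigma$. From \eqref{eq:super-bulk} and Gronwall's inequality, we have
$W_0=O(\phi^2)$, so that $W=O(r^{-2-2\tau})$.

Take four-component spinors on $\Sigma$, with a positive Hermitian product. In an
orthonormal frame, the matrices $\gamma_a$ are anti-Hermitian, with
$\{\gamma_a,\gamma_b\}=-2\delta_{ab}$. The matrix $\gamma_0$ is Hermitian,
anticommutes with the $\gamma_a$, and squares to one. Define
$\gamma_{ab}\equiv\gamma_a\gamma_b+\delta_{ab}$ and
\begin{equation}
\widehat D_a\equiv D_a+N_a\,,\qquad
N_a\equiv\tfrac12\,K_{ab}\,\gamma_b\gamma_0+\tfrac{\ii}{2}\,W\gamma_a\,,\qquad
\mathcal D\equiv\gamma_a\widehat D_a\,.
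\end{equation}
The matrices $N_a$ are Hermitian, and the Clifford algebra gives
\begin{subequations}
\begin{align}
B_a\equiv\gamma_{ab}N_b=N_b\gamma_{ba}
&=\tfrac12\left(K_{ab}-\delta_{ab}\tr K\right)\gamma_b\gamma_0-\ii\,W\gamma_a\,,\\
B_aN_a&=\tfrac14\left(|K|^2-(\tr K)^2\right)-\tfrac32\,W^2\,.
\end{align}
\end{subequations}
Set $X_a\equiv\mathrm{Re}\,\langle\psi,\gamma_{ab}\widehat D_b\psi\rangle$. Using
$\gamma_{ab}D_aD_b=R_h/4$, we find away from $\Gamma$
\begin{subequations}
\begin{align}
D_aX_a&=|\widehat D\psi|^2-|\mathcal D\psi|^2
+\tfrac12\,\langle\psi,\mathcal U\psi\rangle\,,\\
\mathcal U&\equiv\tfrac12R_h+2D_aB_a-2B_aN_a
=\rho+3W^2+J_a\gamma_a\gamma_0-2\ii\,\gamma_aD_aW\,.
\end{align}
\end{subequations}
For a unit vector $v$, the Hermitian matrices $\gamma_v\gamma_0$ and $\ii\gamma_v$
anticommute and square to one. Since $J$ and $DW$ are both parallel to $D\phi$, the
sum of the last two terms of $\mathcal U$ has norm
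\begin{equation}
|D\phi|\,\sqrt{p^2+4(W_n')^2}
\leq\tfrac12|D\phi|^2+\tfrac12\,p^2+2(W_n')^2\leq\rho+3W^2\,.
\end{equation}
(The chain rule holds almost everywhere on the set $D\phi\neq0$. Elsewhere, $DW=0$
and $V_n+3W_n^2\geq0$.) Thus, $\mathcal U\geq0$.

On $\Gamma$, the operator $\nu_a\gamma_{ab}D_b$ equals $-\theta/2$ plus the
intrinsic Dirac operator of $\Gamma$, and the latter is the same on both sides. For
continuous $\psi$, the conditions \eqref{eq:junction} therefore give
\begin{equation}
[X_\nu]=\tfrac12\,\langle\psi,\mathcal V\psi\rangle\,,\qquad
\mathcal V\equiv\sigma\cosh\beta+\sigma\sinh\beta\;\gamma_\nu\gamma_0
-2\ii\,[W]\,\gamma_\nu\,.
\end{equation}
The eigenvalues of $\mathcal V$ are
$\sigma\cosh\beta\pm(\sigma^2\sinh^2\beta+4[W]^2)^{1/2}$. By \eqref{eq:super-jump},
we have $\mathcal V\geq0$ for every rapidity.

Gaussian normal coordinates around $\Gamma$ make $h$ a Lipschitz metric. Let
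$\mathcal H$ be the completion of the compactly supported spinors in the norm
$\|\xi\|_{\mathcal H}^2=\int\big(|D\xi|^2+|\xi|^2/(1+r^2)\big)$, and let $\psi_0$ be
constant near infinity. The $W$ term does not contribute to the flux of $X$ at
infinity, which has its standard value~\cite{Witten}. For $\psi=\psi_0+\xi$, the
divergence theorem yields
\begin{equation}
\label{eq:witten}
\langle\psi_0,(E+P_a\gamma_a\gamma_0)\psi_0\rangle_\infty
=\int_\Sigma\Big(2|\widehat D\psi|^2-2|\mathcal D\psi|^2
+\langle\psi,\mathcal U\psi\rangle\Big)
+\int_\Gamma\langle\psi,\mathcal V\psi\rangle\,.
\end{equation}
This holds first for compactly supported $\xi$. It extends to all
$\xi\in\mathcal H$ by continuity, because $N_a=O(r^{-1-\tau})$ and
$\mathcal U=O(r^{-2-2\tau})$.

It remains to solve $\mathcal D\psi=0$, for which we follow the usual
Hilbert-space argument~\cite{BC}. The norm $\|\widehat D\xi\|_{L^2}$ is equivalent to
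$\|\xi\|_{\mathcal H}$. Indeed, Hardy's inequality absorbs $N_a$ outside a large
compact set. The remaining $L^2$ term on that set is removed by Rellich's theorem,
since a solution $\xi\in\mathcal H$ of $\widehat D\xi=0$ vanishes near infinity and
hence everywhere. Equation~\eqref{eq:witten} with $\psi_0=0$ now gives
\begin{equation}
\label{eq:coercive}
\|\xi\|_{\mathcal H}\leq\text{const}\times\|\mathcal D\xi\|_{L^2}\,,
\end{equation}
so that $\mathcal D:\mathcal H\to L^2$ has closed range.

The formal adjoint of
$\mathcal D=\gamma_aD_a-\frac12(\tr K)\gamma_0-\frac{3\ii}{2}W$ is obtained by
$W\to-W$. As $-W_n$ is also a superpotential, $\mathcal D^\dagger$ obeys
\eqref{eq:coercive} too. Let $\chi\in L^2$ be orthogonal to the range of
$\mathcal D$. Then $\mathcal D^\dagger\chi=0$ weakly, and $\chi$ is locally $H^1$ by
elliptic regularity for Lipschitz leading coefficients. For a cutoff $\eta$ at radius
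$L$, we get
$\|\eta\chi\|_{\mathcal H}\leq\text{const}\times\|\chi\|_{L^2}/L$. Letting
$L\to\infty$ shows that $\chi=0$. Hence, $\mathcal D$ is surjective, and
$\mathcal D\xi=-\mathcal D\psi_0$ can be solved for every $\psi_0$. The right-hand
side of \eqref{eq:witten} is then nonnegative, which proves $E\geq|\mathbf P|$.

If $E=0$, all these solutions satisfy $\widehat D\psi=0$ and therefore span the
spinor space at each point. It follows that $\mathcal U=0$ and $\mathcal V=0$. The
trace of $\mathcal V$ is $4\sigma\cosh\beta>0$, so $\Gamma$ is empty. The trace of
$\mathcal U$ gives $p=0$ and $D\phi=0$. This establishes (iv).

\subsection{Negative energy without a superpotential}
\label{subsec:negative}

Next, we show that (ii) implies (iii), using the value function familiar from
optimal control,
\begin{equation}
\label{eq:value}
W_n(\phi)\equiv\inf\,\{\text{final weights of paths ending at }(\phi,n)\}\,.
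\end{equation}
Any point can be reached by jumps at $\phi=0$ followed by one slide with a rapidly
growing exponential weight. Thus, $W_n$ is nonnegative and locally bounded, and
$W_0(0)=0$. Appending a jump to a path gives \eqref{eq:super-jump}, and (ii) gives
$V_n+3W_n^2\geq0$.

Now take a path ending at $(\phi_1,n)$ with weight close to $W_n(\phi_1)$, and a
number $b>0$ with $2b^2>V_n(\phi_1)+3W_n(\phi_1)^2$. We may append a short slide of
constant slope $b$ in either direction. Hence,
$W_n(\phi)\leq W_n(\phi_1)+b\,|\phi-\phi_1|$ for $\phi$ near $\phi_1$. On a compact
interval, one sufficiently large slope and one slide length work for all $\phi_1$,
so $W_n$ is locally Lipschitz. At a point of differentiability, letting $b$ decrease
to its lower limit gives \eqref{eq:super-bulk}. Therefore, \eqref{eq:value} is a
superpotential.

Finally, we show that (i) implies (ii). Suppose that a decay path ends at
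$(\phi_*,n_*)$ with weight $w_*$ and potential $V_*<-3w_*^2$. Consider spherical data
on $\mathbb R^3$ with $K=0$, $p=0$, $\beta=0$, and
\begin{equation}
h=\frac{dr^2}{r^2\,y}+r^2d\Omega^2\,,\qquad r=L\exp x\,.
\end{equation}
Equations~\eqref{eq:constraints} and \eqref{eq:junction} reduce to
\begin{equation}
\label{eq:y}
y_x=-\left(3+\tfrac12\,\phi_x^2\right)y-V_n+r^{-2}\,,\qquad
\sqrt{y_{\rm out}}=\sqrt{y_{\rm in}}-\sigma/2\,.
\end{equation}
For $x\leq0$, take $(\phi,n)=(\phi_*,n_*)$ and the regular solution
$y=r^{-2}-V_*/3$. For $x>0$, run through the path backwards, placing a membrane at
each jump and traversing each slide with speed $|\phi_x|=2w_\ell/w$. After a finite
interval in $x$, we arrive at $(0,0)$ and stay there. Fix a point $x_1$ beyond this
interval.

Let $y_\infty$ solve \eqref{eq:y} without the $r^{-2}$ term, starting from
$y_\infty(0)=-V_*/3>w_*^2$. This function does not depend on $L$. On each slide,
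\eqref{eq:slide} gives
\begin{equation}
(w^2)_x=-4\,w_\ell^2\leq-\left(3+\tfrac12\,\phi_x^2\right)w^2-V_n\,.
\end{equation}
At each membrane, $w$ and $\sqrt{y_\infty}$ drop by the same amount. By comparison,
$\sqrt{y_\infty}>w>0$ along the whole path, and $y_\infty$ stays positive up to
$x_1$.

The solution of a linear differential equation depends continuously on its
coefficients in $L^1$. Positivity of $y_\infty$ therefore survives $H^1$-small
changes of $\phi(x)$ and small displacements of the membranes. We use this freedom to
separate coincident membranes and to make $\phi$ smooth, and constant near each
membrane. Restoring the positive term $r^{-2}$ gives $y\geq y_\infty>0$, so we have
initial data for every $L$. Their exterior is a Schwarzschild slice with
$r^2y=1-E/(4\pi r)$. Consequently,
\begin{equation}
\label{eq:negative}
E\leq4\pi L\exp(x_1)-4\pi L^3\exp(3x_1)\,y_\infty(x_1)\;\longrightarrow\;-\infty
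\qquad(L\to\infty)\,.
\end{equation}
This completes the proof of the criterion.

One may also wish to impose the matching condition
$[\partial_\nu\phi]=d\sigma/d\phi$ of the scalar wave equation on these data. At
fixed $L$, this is achieved by an $H^1$-small change of $\phi$ just outside each
membrane, proceeding outwards. The energy changes by an arbitrarily small amount, so
the conclusion is the same.

\subsection{Critical tension}
\label{subsec:critical}

A superpotential for one tension is also a superpotential for every larger tension.
Moreover, the positivity of $y_\infty$ used in \eqref{eq:negative} survives a small
increase of $T$. Hence, there is a value $T_c\in[0,\infty]$ such that the theory is
stable if and only if $T\geq T_c$.

A lower bound is immediate. For $q_0\neq0$, start with a very small weight and make
one jump to $n=\operatorname{sgn}q_0$. We then have $V_n=-e|q_0|$ and $w$ arbitrarily
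close to $T/2$. Thus,
\begin{equation}
\label{eq:lower}
T_c^2\geq\frac43\,e\,|q_0|=\frac{e\,|q_0|}{6\pi G(q_0)}\,,
\end{equation}
which is the threshold of Ref.~\cite{CDL} for a single bubble with $q$ held fixed. For
$q_0=0$, the potential $V_1$ is negative at small $q>0$. A jump followed by a slide
with $w\propto\exp(\sqrt{3/2}\,\ell)$ is then a decay path for small $T$. In all
cases, $T_c>0$.

An upper bound must control arbitrarily many membranes and arbitrarily large
excursions of $q$. It obviously requires stability of the membrane-free theory. We
call the equilibrium \emph{strictly stable} if that theory has a superpotential
$\Wh$ with
\begin{equation}
\label{eq:strict}
U\equiv V_0+3\,\Wh^2>0\qquad\text{for }\phi\neq0\,.
\end{equation}
This holds for all $G(q)$ and $C(q)$ if $\epsilon-\mu_0q\geq0$, as is seen from
$\Wh=|\int_0^\phi\sqrt{V_0/2}\,|$. We will now show that \emph{\eqref{eq:main} holds
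for every strictly stable equilibrium, provided that $d\geq4$ or $\inf G>0$.}

We may assume $\Wh\geq0$. Since $\epsilon-\mu_0q$ is a polynomial, $V_0$ has a
definite sign just to either side of $q_0$. This sign is positive, for otherwise
\eqref{eq:super-bulk} and Gronwall's inequality would force $\Wh=0$ and $U<0$ there.
Choose a compact interval $I$ around $q_0$ on which $V_0>0$ except at $q_0$. Choose
also $I_1=[-Q,Q]\supset I$ with $V_0\geq0$ outside $I_1$. We claim that there is a
constant $\lambda\geq1$, independent of $e$ and $T$, such that no decay path exists
if
\begin{equation}
\label{eq:sufficient}
T\geq\lambda\,e\,,\qquad
T^2\geq\tfrac43\,e\,b_I\,,\qquad
b_I\equiv\max_I f^3\;\max_I\frac{|q|}{f^2}\,.
\end{equation}
Since $b_I\to|q_0|$ as $I$ shrinks to $q_0$, this claim and \eqref{eq:lower} give
\eqref{eq:main}.

Along a path, let $k$ be the number of jumps made so far, and set $z\equiv kT$ and
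$\delta\equiv ke$. Then
\begin{equation}
V_n\geq V_0-\delta\,|q|/f^2\,,\qquad\delta\leq z/\lambda\,.
\end{equation}
Below, $c$, $c_1$, and $c_2$ are positive constants independent of $e$, $T$,
$\lambda$, and the path, and $c$ may change from one occurrence to the next. We check
$V_n+3w^2\geq0$ in three steps.

The first step covers the path until it first arrives at the boundary of $I$. Here,
$w\geq z/(2\max_If^{3/2})$, so that \eqref{eq:sufficient} gives
$3w^2\geq k^2e\,\max_I(|q|/f^2)\geq-V_n$. On arrival, we also have $w\geq c\,(1+z)$.
This is clear if $z$ exceeds a small fixed number. Otherwise, $\delta\leq z$ is small,
$V_n$ has a positive lower bound near the ends of $I$, and crossing that region
raises $w$ by a fixed amount.

The second step gives the growth of $w$ on the rest of the path. Define
$\tilde f(q)\equiv f(\max\{|q|,Q\})$, which is continuous, equals $f$ outside $I_1$,
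and is constant on $I_1$. Let $u\equiv w\tilde f$. Set $\alpha=1$ if $f$ is bounded
and $\alpha=4/5$ otherwise. We prove by induction on the moves that
\begin{equation}
\label{eq:growth}
u^{1/\alpha}\geq c_1\,(1+z)\,,\qquad w/\tilde f\geq c_2\,.
\end{equation}
Both bounds hold on arrival at the boundary of $I$. A jump increases $w/\tilde f$ and
gives $\Delta u\geq c\,\tilde f^{-1/2}\Delta z$. For bounded $f$, this means
$\Delta u\geq c\,\Delta z$. Otherwise, we use $\tilde f^2\leq u/c_2$ to obtain
\begin{equation}
\Delta\big(u^{5/4}\big)\geq\tfrac54\,u^{1/4}\,\Delta u\geq c\,\Delta z\,.
\end{equation}
Jumps therefore preserve \eqref{eq:growth} if $c_1$ is chosen small enough.

For slides, let $\kappa\equiv d/(d-1)$. Our assumption on $d$ or $G$ ensures that
$\kappa\leq2\alpha$. Outside $I_1$, the polynomial $\epsilon-\mu_0q$ is nonnegative
and grows as $q^d$. For large $\lambda$, we have there
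\begin{equation}
\label{eq:outside}
-f^2V_n\leq c\,(\delta+\delta^\kappa)\leq\frac{c}{\lambda}\,(1+z)^\kappa
\leq\frac12\,\big(c_1(1+z)\big)^{2\alpha}\,.
\end{equation}
As long as $u^2$ exceeds the right-hand side, we get $V_n\geq-w^2$ and hence
$w_\ell\geq w\geq w\,|d\ln f/d\phi|$. Both $w\tilde f$ and $w/\tilde f$ are then
nondecreasing. Inside $I_1$, this monotonicity is automatic. As $z$ is constant on a
slide, \eqref{eq:growth} is preserved by continuity. In particular, no decay path ends
outside $I_1$.

The third step treats the later points of the path which lie in $I_1$. There,
\eqref{eq:growth} gives $w^2\geq c\,(1+z)\geq c\,\lambda\,\delta$. We have
$-V_n\leq c\,\delta$ on $I$ and $-V_n\leq c\,(1+\delta)$ on $I_1$. For any fixed
$\delta_0>0$, a large enough $\lambda$ thus settles all points of $I$, and all points
of $I_1$ with $\delta\geq\delta_0$.

We are left with an endpoint $\phi_1$ in $I_1\setminus I$ with $\delta<\delta_0$. Take
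$\phi_1>0$, the other sign being analogous. Let $\omega(\phi)$ be the weight with which
the path first reaches $\phi\in[0,\phi_1]$. Since the weight never decreases,
\begin{equation}
\omega(\phi)\geq\int_0^\phi\sqrt{\tfrac12\,(V_0-c\,\delta+3\omega^2)_+}\;,
\qquad
\Wh(\phi)\leq\int_0^\phi\sqrt{\tfrac12\,(V_0+3\Wh^2)}\;,
\end{equation}
where $(\cdot)_+$ is the positive part. The second integrand exceeds the first by at
most $c\sqrt\delta+c\,(\Wh-\omega)_+$. On $I$, this follows from $V_0\geq0$, and on
$I_1\setminus I$ from the positive lower bound on $U$. Gronwall's inequality gives
$w\geq\omega(\phi_1)\geq\Wh(\phi_1)-c\sqrt\delta$. By \eqref{eq:strict}, we conclude
that $V_n+3w^2>0$ if $\delta_0$ is small. This choice of $\delta_0$ does not involve
$\lambda$, and the claim is proved.

Three examples illustrate the result. First, take constant $G$, $C=1$, and
$\epsilon=\frac12m^2(q^2+q_0^2)$ with $q_0\geq0$, so that $\mu_0=m^2q_0$. The constants
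$W_n=\big((\mu_n^2-\mu_0^2)_+/(6m^2)\big)^{1/2}$ satisfy \eqref{eq:super-bulk}. By
concavity in $|\mu_n|\geq\mu_0$, their largest step is $W_1-W_0$. In the other
direction, we can jump to $n=1$ and slide to $q_0+e/m^2$ with
$w\propto\exp(\sqrt{3/2}\,\ell)$. Restoring $G$, we obtain for every charge
\begin{equation}
\exp\left(-\sqrt{48\pi G}\;\frac{e}{m^2}\right)
\leq\frac{6\pi G\,T_c^2}{e\,q_0+e^2/(2m^2)}\leq1\,.
\end{equation}

Second, take constant $G$ and $C$ and the quartic potential commonly used in
$q$-theory, $\epsilon=\epsilon_0\,(v^4/6-v^2/2)$ with $v=q/q_0$ and $\epsilon_0>0$.
Here, $V_0=\frac16\epsilon_0\,v\,(v+2)(v-1)^2$ takes negative values. Still, the
choice $\Wh=\sqrt{\epsilon_0/18}\,(v-1)^2$ gives
$U=\frac16\epsilon_0\,(v-1)^2(1+2v^2)$ and satisfies \eqref{eq:super-bulk} for
$3\pi GCq_0^2\geq1$. In this range, \eqref{eq:main} applies. For small $GCq_0^2$, the
distance in $\phi$ from $v=1$ to $v=-1$ is small, and a slide of constant slope is a
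decay path. This is ordinary false-vacuum decay, and it shows that a lower bound on
$\epsilon$ alone does not bound the total energy.

Third, the assumption that $d\geq4$ or $\inf G>0$ cannot be dropped. Take
$\epsilon=q^2$, $q_0=0$, $f=(1+q^2)^{1/10}$, and $C=f/(1+q^2)^2$. This equilibrium is
strictly stable. Slide to $q=1$ and continue with $w=Bq/f$, for some $B\geq1$. This is
allowed because $dw/dq\geq4B/(5f)$ and $q^2(d\phi/dq)^2\leq31/100$. Then make
$\lceil qf^{1/2}\rceil$ upward jumps. At the endpoint,
\begin{equation}
f^2\,(V_n+3w^2)\leq q^2\left(1+3\,(B+T)^2-e\,f^{1/2}\right),
\end{equation}
which is negative for large $q$. Hence, $T_c=\infty$.

\subsection{Absence of spherical runaway solutions}
\label{subsec:runaway}

For spherically symmetric data on $\mathbb R^3$, the energy also controls the fields
pointwise. Let $T\geq T_c$, let $r$ be the areal radius, and define
\begin{equation}
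r_E\equiv2\,G(q_0)\,E=\frac{E}{4\pi}\,,\qquad
\mathcal A(r)\equiv4\pi r^2\sqrt{1-r_E/r}\,.
\end{equation}
Fields at a radius $r>r_E$ are evaluated on the outermost sphere of that radius. Time
symmetry is not assumed.

Write $h=ds^2+r^2d\Omega^2$ and $\dot r\equiv\frac12\,r\tr_{S^2}K$. For any
superpotential, define three vectors in an auxiliary space of signature $(+--)$,
\begin{equation}
\begin{gathered}
Y\equiv(\partial_sr,\;\dot r,\;rW)\,,\qquad
\Xi\equiv(\rho+3W^2,\;J_s,\;-2\,\partial_sW)\,,\\
Z\equiv(\sigma\cosh\beta,\;\sigma\sinh\beta,\;-2\,[W])\,.
\end{gathered}
\end{equation}
The inequalities $\mathcal U\geq0$ and $\mathcal V\geq0$ say that $\Xi$ and $Z$ lie in
the closed forward cone. The quantity $M\equiv4\pi r\,(1-Y\cdot Y)$ is the
Misner--Sharp mass~\cite{MS} plus $4\pi r^3W^2$. It vanishes at the center and tends to
$E$ at infinity. The junction conditions \eqref{eq:junction} read
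$Y_{\rm in}=Y_{\rm out}+\frac12rZ$. Together with \eqref{eq:constraints}, they give
\begin{equation}
\label{eq:monotone}
\partial_sM=4\pi r^2\;Y\cdot\Xi\,,\qquad
[M]=4\pi r^2\;Y_{\rm out}\cdot Z+\pi r^3\,Z\cdot Z\,.
\end{equation}

Near infinity, $Y$ lies in the open forward cone, and crossing a membrane inwards
keeps it there. As long as it stays there, $r$ decreases and $M$ does not increase in
the inward direction, so that $Y\cdot Y\geq1-r_E/r$. Hence, $Y$ cannot leave the cone
while $r>r_E$. If $M$ became negative in this region, we would have $Y\cdot Y>1$ from
there on, and the monotonicity would continue to the center, contradicting $M=0$ at
that point. Therefore,
\begin{equation}
\label{eq:M-range}
0\leq M\leq E\qquad\text{for }r>r_E\,.
\end{equation}

Now let $T>T_c$ and $f\leq f_{\max}$, and use a superpotential for the smaller tension
$T_c$. Then $Z\cdot Z\geq(T^2-T_c^2)/f_{\max}^3$. By \eqref{eq:monotone} and the
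reversed Cauchy--Schwarz inequality, a membrane at radius $r>r_E$ has
$[M]\geq\mathcal A(r)\sqrt{Z\cdot Z}$. Summing over all membranes outside a given radius
and using \eqref{eq:M-range}, we arrive at
\begin{equation}
\label{eq:mu-bound}
|\mu(r)-\mu_0|\leq
\frac{e\,f_{\max}^{3/2}\;E}{\mathcal A(r)\,\sqrt{T^2-T_c^2}}
\qquad\text{for }r>r_E\,.
\end{equation}
Moreover, no membrane can lie at a radius where the right-hand side is less than $e$.

There is also a bound on $q$ if $T>T_c$, $d\geq4$, and the functions $G$, $1/G$, and
$1/C$ are bounded. Let $W_n$ be the value function \eqref{eq:value} for the tension
$T_c$. Since $\max_q(\mu_nq-\epsilon)=O(|n|^{4/3})$, the functions
\begin{equation}
W^+_n\equiv\frac1f\left(u_0+\frac{|n|\,T_c}{2\,f_{\max}^{1/2}}\right)
\end{equation}
obey $V_n\geq-(W_n^+)^2$ for a large constant $u_0$. They then satisfy both inequalities
\eqref{eq:super} at the tension $T_c$, so $\min\{W_n,W_n^+\}$ is a second superpotential.
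Subtracting the corresponding two versions of \eqref{eq:M-range} gives
\begin{equation}
W_n(\phi)^2\leq W_n^+(\phi)^2+\frac{E}{4\pi r^3}\,.
\end{equation}
By \eqref{eq:mu-bound}, the right-hand side is bounded in terms of $E$ and $r$. The
point $(\phi,n)$ can thus be reached by a path of bounded weight. Such a path has
boundedly many jumps, so that $V_n\geq2$ and $w_\ell\geq1$ on its slides at large $|q|$.
As $d\phi/dq$ has a positive lower bound, $|q(r)|$ is bounded in terms of $E$ and $r$.

Since $E$ is conserved, these bounds hold uniformly in time for as long as a spherical
solution admits slices of the type considered. Neither $\mu$ nor $q$ can then run away
at a fixed radius $r>r_E$.

\section{Discussion}
\label{sec:discussion}

We have found that a constant chemical potential is not needed for the classical
stability of higher-derivative $q$-theory. With gravity, stability is equivalent to the
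existence of a superpotential \eqref{eq:super}, both for the original theory with
arbitrary $G(q)$ and for its extension by charged membranes. The mechanism is simplest
for constant $G$. A stack of $n$ membranes can lower the vacuum energy density by an
amount of order $n^{d/(d-1)}$, whereas its gravitational field compensates a negative
energy density of order $GT^2n^2$. As $d\geq2$, a single finite tension suffices for all
$n$. The bound \eqref{eq:lower} shows how this protection is lost for $G\to0$.

The membranes in our analysis are thin and do not intersect on the slices considered.
The pointwise bounds apply only in spherical symmetry and outside the Schwarzschild
radius, and we have not addressed global existence of solutions. For equilibria which
are stable but not strictly stable, the criterion of Sec.~\ref{subsec:criterion} remains
valid, but we have not determined whether $T_c$ is finite.

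The result also bears on the quantum stability problem raised in Ref.~\cite{KM}.
Semiclassical decay of Minkowski spacetime requires nontrivial initial data of zero
energy, into which the vacuum can tunnel~\cite{Witten}. For $T\geq T_c$, statement (iv)
excludes such data within our class, whatever the number, shape, and velocity of the
membranes. Whether the energy stays nonnegative in a fully quantized theory remains open.

\end{document}
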